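\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\begin{document}

\title[A short proof of sharp stability for harmonic extensions]{A short proof of the sharp quantitative\\ inequalities for harmonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorems of Frank, Peteranderl, and Read for the Hang--Wang--Yan inequality and its dual. It rests on the classical isoperimetric inequality in hyperbolic space and the mean value property. It needs no concentration compactness, no spectral gap, and no prior knowledge of the sharp inequality or its optimizers. The dual theorem is deduced from the primal one.
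\end{abstract}

\maketitle

\section{Introduction and main results}

This note has two aims. The first is a short proof of a theorem of Frank, Peteranderl, and Read \cite{FPR}, by which the deficit in the sharp Hang--Wang--Yan (HWY) inequality controls the distance to the optimizers. The second is to show that their theorem for the adjoint operator, which in \cite{FPR} has a separate and longer proof, follows from the first in a few lines and with no loss in the exponent.

\subsection{The HWY-inequality and its stability}
Fix $d\geq 3$ and the pairs of conjugate exponents
$$
p\coloneqq\frac{2(d-1)}{d-2}\,,\quad p'\coloneqq\frac{2(d-1)}{d}\,,\qquad q\coloneqq\frac{2d}{d-2}\,,\quad q'\coloneqq\frac{2d}{d+2}\,.
$$

\subsubsection*{The Poisson operator of the half-space}
A function $f\in L^p(\R^{d-1})$ has the harmonic extension
$$
(Pf)(x)\coloneqq\frac{2}{|\Sph^{d-1}|}\int_{\R^{d-1}}\frac{x_d\,f(\xi)}{(|x'-\xi|^2+x_d^2)^{d/2}}\dd\xi\,,\qquad x=(x',x_d)\in\R^d_+\,.
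$$
Hang, Wang, and Yan \cite{HWY} proved that $C_d\|Pf\|_q^p\leq\|f\|_p^p$, where $C_d\coloneqq(d^{d-1}|\Sph^{d-1}|)^{1/d}$, and that the optimizers are
$$
f_{a,b,\xi_0}(\xi)\coloneqq ab^{\frac{d-2}2}\left(1+b^2|\xi-\xi_0|^2\right)^{-\frac{d-2}2},\qquad a\in\R\,,\ b>0\,,\ \xi_0\in\R^{d-1}\,.
$$
The first result that we reprove is \cite[Theorem 1.1]{FPR}.

\begin{theorem}\label{thm:half}
There is a $c_d>0$ such that every $f\in L^p(\R^{d-1})$ satisfies
$$
\|f\|_p^p-C_d\|Pf\|_q^p\geq c_d\inf_{a,b,\xi_0}\int_{\R^{d-1}}\left(|f-f_{a,b,\xi_0}|^p+(f-f_{a,b,\xi_0})^2|f_{a,b,\xi_0}|^{p-2}\right)\mathrm d\xi\,.
$$
\end{theorem}

\subsubsection*{The adjoint operator}
The adjoint $T$ of $P$ obeys $C_d'\|Tg\|_{p'}^{q'}\leq\|g\|_{q'}^{q'}$ with $C_d'\coloneqq C_d^{q'/p}$. Identifying $\xi_0$ with $(\xi_0,0)$ and writing $e_d=(0,\dots,0,1)$, the optimizers are
$$
g_{a,b,\xi_0}(x)\coloneqq ab^{\frac{d+2}2}\,|b(x-\xi_0)+e_d|^{-d-2}\,.
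$$
The second result is \cite[Theorem 1.2]{FPR}.

\begin{theorem}\label{thm:halfdual}
There is a $c_d>0$ such that every $0\neq g\in L^{q'}(\R^d_+)$ satisfies
$$
\|g\|_{q'}^{q'}-C_d'\|Tg\|_{p'}^{q'}\geq c_d\,\|g\|_{q'}^{q'-2}\inf_{a,b,\xi_0}\|g-g_{a,b,\xi_0}\|_{q'}^2\,.
$$
\end{theorem}

\subsubsection*{Discussion of the results}
\begin{enumerate}
\item[(a)] No result of \cite{HWY} or \cite{FPR} is used below. The sharp inequalities and their cases of equality are obtained along the way.
\item[(b)] The proof is direct, so $c_d$ can in principle be computed. We do not try to obtain a good dependence on $d$. Nor do we revisit the optimality of the exponents, a separate matter treated in \cite[Section 4]{FPR}.
\item[(c)] The factor $\|g\|_{q'}^{q'-2}$ is not printed in Theorem 1.2 of the August 2025 version of \cite{FPR}. Scaling shows that it, or a normalization of $g$, is necessary. Theorem \ref{thm:halfdual} gives the printed bound for $\|g\|_{q'}\leq1$ and is the half-space form of \cite[Theorem 1.4]{FPR}.
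\item[(d)] Doubts that duality links the two quantitative inequalities are expressed in \cite{FPR,YZ}. Section \ref{sec:dual} shows that Theorem \ref{thm:half} is in fact equivalent to a strengthened form of Theorem \ref{thm:halfdual}.
\end{enumerate}

\subsection{Passing to the ball}
Norms on $\Sph^{d-1}$ and on the unit ball $B^d$ refer to the uniform probability measures $\mu$ and $\nu$, respectively. The harmonic extension to the ball is
$$
(Qu)(y)\coloneqq\int_{\Sph^{d-1}}\frac{1-|y|^2}{|y-\omega|^d}\,u(\omega)\dd\mu(\omega)\,,
$$
and $S$ denotes its adjoint, so that $\int u\,Sv\dd\mu=\int v\,Qu\dd\nu$. A M\"obius transformation $\Phi$ of $B^d$ with conformal factor $|\Phi'|$ acts on functions $u$ on $\Sph^{d-1}$ and $v$ on $B^d$ by
$$
(u)_\Phi\coloneqq|\Phi'|^{\frac{d-2}2}\,u\circ\Phi\,,\qquad [v]_\Phi\coloneqq|\Phi'|^{\frac{d+2}2}\,v\circ\Phi\,.
$$
These actions preserve $\|u\|_p$, $\|Qu\|_q$, $\|v\|_{q'}$, and $\int v\,Qu\dd\nu$; see Appendix \ref{app}. By homogeneity, the next two statements contain \cite[Theorems 1.3 and 1.4]{FPR}.

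\begin{theorem}\label{thm:ball}
There is a $c_d>0$ with the following property. If $\|u\|_{L^p(\Sph^{d-1})}=1$, then for some $\lambda\in\{\pm1\}$ and some M\"obius transformation $\Phi$ of $B^d$,
$$
1-\|Qu\|_q^p\geq c_d\left(\|\lambda(u)_\Phi-1\|_p^p+\|\lambda(u)_\Phi-1\|_2^2\right).
$$
\end{theorem}

\begin{theorem}\label{thm:balldual}
There is a $c_d>0$ with the following property. If $\|v\|_{L^{q'}(B^d)}=1$, then for some $\lambda\in\{\pm1\}$ and some M\"obius transformation $\Phi$ of $B^d$,
$$
1-\|Sv\|_{p'}^{q'}\geq c_d\,\|\lambda[v]_\Phi-1\|_{q'}^2\,.
$$
\end{theorem}

\subsection{Some background}
The proof in \cite{FPR} follows the scheme of Bianchi and Egnell \cite{BE}, in the form given to it by Figalli and Zhang \cite{FZ}. The concentration compactness theorem and the classification of optimizers from \cite{HWY} reduce the problem to a neighborhood of the constants. There one needs refined pointwise expansions, (almost) orthogonality conditions, and a linear and a non-linear spectral gap inequality. For the adjoint these steps are carried out again, with an additional compactness theorem of Orlicz type. Yang and Zhang \cite{YZ} extended this scheme to a larger family of operators, which we do not consider. We know of no other proof.

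\subsubsection*{Level sets and stability}
Our argument draws on a different body of work. Proposition~\ref{prop:comp} is a comparison of the type introduced by Talenti \cite{Ta} and Chiti \cite{Ch}; see \cite{BL} for Dirichlet eigenfunctions in hyperbolic space. The use of hyperbolic level sets to prove contractive inequalities, with the boundary norm recovered as a limit, is due to Kulikov \cite{Ku} for holomorphic functions on the disc. It builds on \cite{NT} and was carried over to a class of log-subharmonic functions on the hyperbolic ball in \cite{Ka}.

In the Fock space, G\'omez, Guerra, Ramos, and Tilli \cite{GGRT} and Frank, Nicola, and Tilli \cite{FNT} proved stability by bounding the deficit from below in terms of a maximum value. They study the level sets near the maximum, where the mean value property cancels the first-order term. Nicola, Riccardi, and Tilli \cite{NRT} combined such a bound with a splitting of the integrand; see also \cite{NRT2}. We borrow both ideas. In Proposition \ref{prop:gain}, a Taylor expansion of a truncated square takes the place of the analysis of level sets.

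\subsubsection*{Duality}
Transferring stability by duality and uniform convexity goes back to \cite{CFL,Ca}. The remainder in Young's inequality that lets us do so without loss is essentially that of Aldaz \cite{Al}.

\subsection{Overview and notation}
Theorem \ref{thm:ball} is proved in Section \ref{sec:primal} and Theorem \ref{thm:balldual} in Section \ref{sec:dual}. Appendix \ref{app} recalls the conformal invariance and contains the change of variables that yields Theorems \ref{thm:half} and \ref{thm:halfdual}. We put
$$
\alpha\coloneqq\frac{d-2}2\,,\qquad\rho(y)\coloneqq1-|y|^2\,,\qquad\mathrm dm\coloneqq\rho^{-d}\dd\nu\,,\qquad B_r\coloneqq\{|y|<r\}\,.
$$
Thus $\alpha p=d-1$, $\alpha q=d$, and $m$ is a multiple of hyperbolic volume. Radial functions are also regarded as functions of $r=|y|$. Signed powers are written $x\sg{s}\coloneqq|x|^s\operatorname{sgn}x$. The constants implicit in $\lesssim$, $\gtrsim$, and the two-sided relation $\simeq$ depend only on $d$, unless stated otherwise.

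\section{Stability for the HWY-inequality}\label{sec:primal}

\subsection{Strategy of the proof}
To $u\in L^p(\Sph^{d-1})$ we associate
$$
F_u\coloneqq\rho^\alpha\,Qu\qquad\text{and}\qquad M(u)\coloneqq\sup_{B^d}|F_u|\,.
$$
Then $F_1=\rho^\alpha$ and $\|Qu\|_q^q=\int|F_u|^q\dd m$. By \eqref{eq:cov} we have $F_{(u)_\Phi}=F_u\circ\Phi$, and in particular $F_u(\Phi(0))=\int(u)_\Phi\dd\mu$. Since $\Phi(0)$ can be any point of $B^d$, H\"older's inequality gives
\begin{equation}\label{eq:sup}
M(u)\leq\|u\|_p\,.
\end{equation}
For bounded $u$ the function $F_u$ tends to zero at the boundary, and by \eqref{eq:sup} and density it does so for all $u$. Hence the supremum $M(u)$ is attained. After a M\"obius transformation and a change of sign we can therefore arrange that
$$
M(u)=F_u(0)=\int_{\Sph^{d-1}}u\dd\mu\,,
$$
in which case we call $u$ \emph{centered}. (A similar normalization is used for the dual problem in \cite{FPR}, following \cite{FZ}.) As $m$ is M\"obius invariant, centering does not change the distribution of $|F_u|$.

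The proof consists of two comparisons of $F_u$ with $\rho^\alpha$. The first holds at all heights.

\begin{proposition}[Global comparison]\label{prop:comp}
Let $H:[0,1]\to[0,\infty)$ be continuous and non-decreasing. If $\|u\|_p=1$, then
$$
\int_{B^d}H(|F_u|)\dd m\leq\int_{B^d}H(\rho^\alpha)\dd m\,.
$$
\end{proposition}

The second gains a factor $M(u)$ at heights close to $1$.

\begin{proposition}[Gain near the maximum]\label{prop:gain}
There is a $\sigma=\sigma(d)\in(0,\frac1{16}]$ such that, with $h(t)\coloneqq(|t|-1+\sigma)_+^2$, every $u$ with $\|u\|_p=1$ satisfies
$$
\int_{B^d}h(F_u)\dd m\leq M(u)\,A\,,\qquad\text{where}\quad A\coloneqq\int_{B^d}h(\rho^\alpha)\dd m\in(0,\infty)\,.
$$
\end{proposition}

To convert $1-M(u)$ into a distance we use the deficit in Young's inequality,
$$
Y_s(x,z)\coloneqq\frac{|x|^s}s+\frac{|z|^{s'}}{s'}-xz\,,\qquad x,z\in\R\,,\quad 1<s<\infty\,.
$$

\begin{lemma}[Remainder in Young's inequality]\label{lem:young}
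With constants depending only on $s$,
$$
Y_s(x,z)\simeq\big(x\sg{s/2}-z\sg{s'/2}\big)^2
\qquad\text{and, if $s\geq2$,}\qquad
Y_s(x,1)\simeq|x-1|^s+(x-1)^2\,.
$$
\end{lemma}

\begin{proof}
The first relation is clear for $z=0$. Both of its sides are multiplied by $t$ under $(x,z)\mapsto\pm(t^{1/s}x,t^{1/s'}z)$, $t>0$, so otherwise we may take $z=1$. Each of the functions of $x$ to be compared is then continuous and positive for $x\neq1$. Each is asymptotic to a positive multiple of $(x-1)^2$ as $x\to1$, and to a positive multiple of $|x|^s$ as $|x|\to\infty$.
\end{proof}

If $u$ is centered and $\|u\|_p=1$, the lemma shows that
\begin{equation}\label{eq:dist}
1-M(u)=\int_{\Sph^{d-1}}Y_p(u,1)\dd\mu\simeq\|u-1\|_p^p+\|u-1\|_2^2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We may assume that $u$ is centered. The function $H(t)\coloneqq t^q-h(t)$ vanishes at $0$ and is increasing on $[0,1]$. Indeed, it equals $t^q$ on $[0,1-\sigma]$, and since $2<q\leq6$ we have $H'\geq2(1-\sigma)^5-2\sigma>0$ on $[1-\sigma,1]$. Because $\int\rho^{\alpha q}\dd m=1$, the two propositions give
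$$
\|Qu\|_q^q=\int_{B^d}H(|F_u|)\dd m+\int_{B^d}h(F_u)\dd m\leq(1-A)+M(u)\,A\,,
$$
that is,
\begin{equation}\label{eq:main}
1-\|Qu\|_q^q\geq A\,(1-M(u))\,.
\end{equation}
By concavity, $1-\|Qu\|_q^p\geq\frac pq(1-\|Qu\|_q^q)$, and \eqref{eq:dist} finishes the proof.
\end{proof}

\subsection{The global comparison}
Let $\tau$ be Euclidean surface measure divided by $|B^d|$. The isoperimetric inequality in hyperbolic space (\cite{Sc}; see also \cite[\S10]{BZ}) says that, for an open set $\Omega$ with smooth boundary and $\overline\Omega\subset B^d$,
\begin{equation}\label{eq:iso}
m(\Omega)=m(B_r)\qquad\text{implies}\qquad\int_{\partial\Omega}\rho^{1-d}\dd\tau\geq\int_{\partial B_r}\rho^{1-d}\dd\tau=d\,r^{d-1}\rho(r)^{1-d}\,.
\end{equation}
We combine it with the fact that $F=\rho^\alpha U$ is an eigenfunction of the hyperbolic Laplacian whenever $U$ is harmonic. Namely, from $\rho^{2-d}\nabla F=\rho^{-\alpha}\nabla U-U\nabla\rho^{-\alpha}$ and $\Delta\rho^{-\alpha}=d(d-2)\rho^{-\alpha-2}$ we get
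\begin{equation}\label{eq:pde}
-\operatorname{div}(\rho^{2-d}\nabla F)=d(d-2)\,\rho^{-d}F\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Step 1. Rearrangement.} We have $|F_u|\leq F_{|u|}$, and $|u|$ is a limit in $L^p$ of polynomials of norm one that are positive on the sphere. By \eqref{eq:sup} and Fatou's lemma, we may assume that $u$ is such a polynomial. Then $U\coloneqq Qu$ is a polynomial \cite[Theorem~5.1]{ABR}, and $F\coloneqq F_u$ is positive in $B^d$ and vanishes on the boundary. Since $F^2=\rho^{d-2}U^2$ is a non-constant polynomial, its level sets have measure zero and it has finitely many critical values \cite[Corollary 2.8]{Mi}.

Consequently, $V(t)\coloneqq m(\{F>t\})$ is a decreasing homeomorphism from $(0,\max F]$ onto $[0,\infty)$. By the coarea formula it is $C^1$ away from the critical values of $F$, with
$$
-V'(t)=\int_{\{F=t\}}\rho^{-d}\,|\nabla F|^{-1}\dd\tau>0\,.
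$$
Define the radial function $F^*$ by $V(F^*(r))=m(B_r)$. It is continuous on $[0,1)$ and $C^1$ outside a finite set, and it has the same distribution as $F$ with respect to $m$. It thus suffices to show that
$$
\phi\coloneqq\rho^{-\alpha}F^*\leq1\,.
$$

\emph{Step 2. The function $\phi$ is non-decreasing.} Let $t=F^*(r)$ be a regular value of $F$. Integrating \eqref{eq:pde} over $\{F>t\}$ gives
$$
\int_{\{F=t\}}\rho^{2-d}|\nabla F|\dd\tau=d(d-2)\int_{\{F>t\}}F\dd m=d(d-2)\int_{B_r}F^*\dd m\,.
$$
Hence, by \eqref{eq:iso} and the Cauchy--Schwarz inequality,
$$
\big(d\,r^{d-1}\rho(r)^{1-d}\big)^2\leq\Big(\int_{\{F=t\}}\rho^{1-d}\dd\tau\Big)^2\leq-V'(t)\,d(d-2)\int_{B_r}F^*\dd m\,.
$$
Since $V'(t)\,(F^*)'(r)=d\,r^{d-1}\rho(r)^{-d}$, this means that
\begin{equation}\label{eq:ode}
-r^{d-1}\rho^{2-d}\,(F^*)'\leq(d-2)\int_{B_r}F^*\dd m
\end{equation}
for all but finitely many $r$. Now set
$$
G(r)\coloneqq\int_{B_r}\rho^\alpha\dd m=r^d\rho(r)^{-d/2}\,,\qquad W(r)\coloneqq G(r)\phi(r)-\int_{B_r}F^*\dd m\,.
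$$
Then $W$ is continuous, $W(0)=0$, and $W'=G\phi'$. Inserting $F^*=\rho^\alpha\phi$, we find that the left side of \eqref{eq:ode} equals $(d-2)G\phi-\frac\rho rG\phi'$. So \eqref{eq:ode} reads
$$
W'\geq(d-2)\,\frac r\rho\,W\,,\qquad\text{or equivalently}\qquad(\rho^\alpha W)'\geq0\,.
$$
The second form gives $W\geq0$, and then the first gives $G\phi'=W'\geq0$.

\emph{Step 3. The boundary value of $\phi$.} From $F\leq(\max u)\rho^\alpha$ we obtain $F^*\leq(\max u)\rho^\alpha$. Thus $\phi$ is bounded and, being monotone, extends continuously to the closed ball. For $s>p$ the measure $\rho^{\alpha s}\dd m=\rho^{\alpha s-d}\dd\nu$ is finite, because $\alpha p-d=-1$. Let $\nu_s$ be its normalization to a probability measure. Since $F^*$ and $F$ have the same distribution,
$$
\int_{B^d}\phi^s\dd\nu_s=\int_{B^d}U^s\dd\nu_s\,.
$$
As $s\downarrow p$, the integral of $\rho^{\alpha s-d}$ over $B^d$ diverges, while that over any $B_r$ with $r<1$ stays bounded. So the rotation invariant measures $\nu_s$ converge weakly to $\mu$ on the closed ball. Moreover, $\phi^s\to\phi^p$ and $U^s\to U^p$ uniformly. We conclude that $\phi(1)^p=\|u\|_p^p=1$, and Step~2 gives $\phi\leq1$.
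\end{proof}

\subsection{The gain near the maximum}
We view $F_u$ as a perturbation of $M(u)\rho^\alpha$. The perturbation has mean zero on spheres, so it enters only quadratically.

\begin{proof}[Proof of Proposition \ref{prop:gain}]
The number $\sigma\leq\frac1{16}$ will be fixed at the end, and no implicit constant depends on it. We may assume that $u$ is centered. Write $U\coloneqq Qu$, $F\coloneqq F_u$, and $M\coloneqq M(u)=1-\delta$. If $\delta\geq\sigma$, then $h(F)=0$ and there is nothing to prove. So let $\delta<\sigma$, and put
$$
E\coloneqq F-M\rho^\alpha=\rho^\alpha\,(U-U(0))\,.
$$

\emph{Step 1. Localization.} Since $F$ is maximal at the origin, $\nabla U(0)=0$. Differentiating the Poisson kernel, we see that on $B_{1/2}$ the second derivatives of $U=1+Q(u-1)$ are $\lesssim\|u-1\|_2$, which is $\lesssim\delta^{1/2}$ by \eqref{eq:dist}. Therefore
\begin{equation}\label{eq:E}
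|E(y)|\lesssim\delta^{1/2}|y|^2\qquad\text{on}\ B_{1/2}\,.
\end{equation}
On the whole ball, \eqref{eq:sup} and \eqref{eq:dist} give $|E|=|F_{u-M}|\leq\|u-1\|_p+\delta\lesssim\delta^{1/p}$. Together these bounds show that $|E(y)|\lesssim\sigma^{1/p}|y|^2$ on $B^d$. Since $\rho^\alpha\leq\rho^{1/2}\leq1-|y|^2/2$, it follows that $|F(y)|\leq1-|y|^2/4$ once $\sigma$ is small enough in terms of $d$. Then $h(F)$ vanishes outside
$$
D\coloneqq\{|y|^2<4\sigma\}\subset B_{1/2}\,.
$$

\emph{Step 2. Expansion.} As $h'$ has Lipschitz constant $2$,
\begin{equation}\label{eq:taylor}
\int_{B^d}h(F)\dd m\leq\int_Dh(M\rho^\alpha)\dd m+\int_Dh'(M\rho^\alpha)\,E\dd m+\int_DE^2\dd m\,.
\end{equation}
The middle term is zero, since by the mean value property $E$ has mean zero on every sphere about the origin.

For the first term, note that $Mt-1+\sigma\leq(1-\delta/\sigma)(t-1+\sigma)$ on $[1-\sigma,1]$, because both sides are affine and the inequality holds at the endpoints. Hence $h(Mt)\leq(1-\delta/\sigma)h(t)$ on $[0,1]$, and the first term is at most $(1-\delta/\sigma)A$.

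By \eqref{eq:E}, the last term is $\lesssim\delta\sigma^{2+d/2}$. On the other hand $A\gtrsim\sigma^{2+d/2}$, since for $|y|^2\leq\sigma/(2d)$ we have $\rho^\alpha\geq1-d|y|^2\geq1-\sigma/2$ and thus $h(\rho^\alpha)\geq\sigma^2/4$. So the last term is at most $C\delta A$ with $C=C(d)$.

If we finally require $\sigma\leq1/(C+1)$, then \eqref{eq:taylor} yields
\[
\int_{B^d}h(F)\dd m\leq\Big(1-\frac\delta\sigma+C\delta\Big)A\leq(1-\delta)A=MA\,.\qedhere
\]
\end{proof}

\section{Stability for the dual HWY-inequality}\label{sec:dual}

Given an almost optimal $v$, we find a harmonic function that almost saturates Young's inequality both against $v$ and against $1$. Lemma \ref{lem:young} then forces $v$ to be close to $1$.

\begin{proof}[Proof of Theorem \ref{thm:balldual}]
By \eqref{eq:main}, the operator $Q:L^p\to L^q$ has norm at most one, so $\epsilon\coloneqq1-\|Sv\|_{p'}$ lies in $[0,1]$. Choose $u$ with $\|u\|_p=1$ and
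$$
\int_{B^d}v\,Qu\dd\nu=\int_{\Sph^{d-1}}u\,Sv\dd\mu=1-\epsilon\,.
$$
Applying the same sign and M\"obius transformation to $u$ and $v$, we may assume that $u$ is centered. The function $U\coloneqq Qu$ satisfies $1-\epsilon\leq\|U\|_q\leq1$ and $\int U\dd\nu=U(0)=M(u)$. Using \eqref{eq:main}, we obtain
$$
\int_{B^d}Y_q(U,v)\dd\nu\leq\epsilon\qquad\text{and}\qquad\int_{B^d}Y_q(U,1)\dd\nu\leq1-M(u)\leq\frac{q\epsilon}A\,.
$$
By Lemma \ref{lem:young}, both $w\coloneqq v\sg{q'/2}$ and $1$ are at $L^2$-distance $\lesssim\epsilon^{1/2}$ from $U\sg{q/2}$. Hence
\begin{equation}\label{eq:strong}
\big\|v\sg{q'/2}-1\big\|_2^2\lesssim\epsilon\,.
\end{equation}
Since $v=w\sg{1+2/d}$, we have $|v-1|\lesssim|w-1|\,(1+|w|)^{2/d}$. H\"older's inequality with $\frac1{q'}=\frac12+\frac1d$ and the normalization $\|w\|_2=1$ now give
\[
\|v-1\|_{q'}^2\lesssim\|w-1\|_2^2\,\big\|1+|w|\big\|_2^{4/d}\lesssim\epsilon\leq1-(1-\epsilon)^{q'}\,.\qedhere
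\]
\end{proof}

\begin{remark}
The bound \eqref{eq:strong} is the strengthened form mentioned in the introduction. By the argument of Lemma \ref{lem:young}, its left side is comparable to $\int\min\{|v-1|^{q'},(v-1)^2\}\dd\nu$, the distance proposed in \cite[Appendix B]{FPR}. It implies Theorem \ref{thm:ball} in turn. Indeed, given $u$ of norm one, pick $v$ of norm one with $\int v\,Qu\dd\nu=\|Qu\|_q\eqqcolon1-\epsilon$. Then $\|Sv\|_{p'}\geq1-\epsilon$, so \eqref{eq:strong} holds after transforming $u$ and $v$. Now $\int Y_p(u,Sv)\dd\mu\leq\epsilon$ and
$$
\int Y_p(1,Sv)\dd\mu\leq1-\int v\dd\nu=\int Y_q(1,v)\dd\nu\lesssim\epsilon\,,
$$
and Lemma \ref{lem:young} gives $\|u-1\|_p^p+\|u-1\|_2^2\simeq\|u\sg{p/2}-1\|_2^2\lesssim\epsilon$.
\end{remark}

\appendix

\section{Conformal invariance}\label{app}

The material in this appendix is standard. We use two classical facts; see \cite[Chapter~4]{ABR} for the first and \cite[Chapter 4]{Ra} for the second.
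\begin{enumerate}
\item[(i)] If $U$ is harmonic and $\Theta$ is a M\"obius map, then $|\Theta'|^\alpha\,U\circ\Theta$ is harmonic. (This is obvious for similarities and is Kelvin's theorem for the inversion.)
\item[(ii)] The M\"obius transformations $\Phi$ of $B^d$ are smooth up to the boundary, act transitively on $B^d$, and satisfy $\rho\circ\Phi=|\Phi'|\,\rho$. Those that fix the origin are orthogonal maps.
\end{enumerate}

\subsubsection*{The ball}
For $u\in L^p(\Sph^{d-1})$ we have
\begin{equation}\label{eq:cov}
Q(u)_\Phi=|\Phi'|^\alpha\,(Qu)\circ\Phi\qquad\text{and hence}\qquad F_{(u)_\Phi}=F_u\circ\Phi\,.
\end{equation}
For continuous $u$, both sides of the first identity are harmonic with the same boundary values, and the general case follows by density. The Jacobian of $\Phi$ is $|\Phi'|^d$ on the ball and $|\Phi'|^{d-1}$ on the sphere. Changing variables therefore shows the invariance of $m$, $\|u\|_p$, $\|Qu\|_q$, $\|v\|_{q'}$, and $\int v\,Qu\dd\nu$.

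\subsubsection*{From the ball to the half-space}
The inversion $\Sigma(x)\coloneqq-e_d+2(x+e_d)/|x+e_d|^2$ maps $\R^d_+$ onto $B^d$ and $e_d$ to $0$. Let $\Theta$ be any M\"obius map of $\R^d_+$ onto $B^d$, and write $\Theta^{-1}(0)=(\xi_0,1/b)$. By (ii), $\Theta$ is the map $x\mapsto\Sigma(b(x-\xi_0))$ followed by an orthogonal map, so $|\Theta'(x)|=2b\,|b(x-\xi_0)+e_d|^{-2}$. Thus
$$
f_\Theta\coloneqq|\Sph^{d-1}|^{-\frac1p}\,|\Theta'|^{\frac{d-2}2}\Big|_{\R^{d-1}}\qquad\text{and}\qquad g_\Theta\coloneqq|B^d|^{-\frac1{q'}}\,|\Theta'|^{\frac{d+2}2}
$$
are positive multiples of $f_{1,b,\xi_0}$ and $g_{1,b,\xi_0}$. Moreover, $\Theta$ pushes $f_\Theta^p\dd\xi$ forward to $\mu$ and $g_\Theta^{q'}\dd x$ forward to $\nu$.

\begin{proof}[Proof of Theorems \ref{thm:half} and \ref{thm:halfdual}]
By homogeneity, let $\|f\|_p=\|g\|_{q'}=1$. Define $u$ and $v$ by $f=f_\Theta\cdot(u\circ\Theta)$ and $g=g_\Theta\cdot(v\circ\Theta)$, so that $\|u\|_p=\|v\|_{q'}=1$. As for \eqref{eq:cov}, the uniqueness of bounded harmonic extensions gives $Pf=|\Sph^{d-1}|^{-1/p}|\Theta'|^\alpha(Qu)\circ\Theta$. Since $C_d=|\Sph^{d-1}|\,|B^d|^{-p/q}$, it follows that
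$$
C_d\|Pf\|_q^p=\|Qu\|_q^p\qquad\text{and}\qquad C_d^{1/p}\int_{\R^d_+}g\,Pf\dd x=\int_{B^d}v\,Qu\dd\nu\,.
$$
Taking the supremum over $f$ in the second identity gives $C_d'\|Tg\|_{p'}^{q'}=\|Sv\|_{p'}^{q'}$. So the deficits on the half-space equal those on the ball.

Replacing $\Theta$ by $\Phi^{-1}\circ\Theta$ replaces $u$ by $(u)_\Phi$ and $v$ by $[v]_\Phi$. We can thus choose $\Theta$ so that Theorem \ref{thm:ball}, respectively Theorem \ref{thm:balldual}, holds with $\Phi$ the identity. It remains to note that, for $\lambda\in\{\pm1\}$,
$$
\|\lambda u-1\|_p^p+\|\lambda u-1\|_2^2=\int_{\R^{d-1}}\left(|f-\lambda f_\Theta|^p+(f-\lambda f_\Theta)^2f_\Theta^{p-2}\right)\mathrm d\xi
$$
and $\|\lambda v-1\|_{q'}=\|g-\lambda g_\Theta\|_{q'}$.
\end{proof}

\end{document}
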